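\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\Id{\mathrm{Id}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}

\title{\textbf{Cohomological equations for analytic and for commuting circle diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a smooth circle diffeomorphism with irrational rotation number, every smooth function of zero mean is a limit of coboundaries, by a theorem of Avila and Kocsard. We prove the corresponding statements in the real-analytic category and for smooth actions of $\Z^d$.

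For an analytic diffeomorphism, we show that the only invariant hyperfunctions are the multiples of the invariant measure. It follows that the analytic coboundaries form a closed subspace exactly when the diffeomorphism is analytically linearizable and its rotation number satisfies R\"ussmann's condition. Thus, in contrast with the smooth case, the rotation number does not decide closedness.

For commuting smooth diffeomorphisms, one of which has no periodic point, we show that every cocycle of zero mean is a limit of coboundaries. The coboundaries then form a closed subspace if and only if the rotation numbers are simultaneously Diophantine, as conjectured by Petkovi\'c.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Obstructions to the cohomological equation}

This article settles two questions about the equation
\begin{equation}\label{coho}\tag{$*$}
u\circ f-u=\phi ,
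\end{equation}
where $f$ is an orientation-preserving diffeomorphism of $\T=\R/\Z$ with irrational rotation number $\alpha$. In the first question all the data are real-analytic. In the second they are smooth, but $f$ is replaced by several commuting diffeomorphisms.

\bigskip

A function $\phi$ for which~\eqref{coho} has a solution, in a given class of regularity, is called a coboundary. The closure of the coboundaries is cut out by the invariant continuous linear forms on that class, and one such form is the unique invariant probability measure $\mu$. Following Katok~\cite{Kat01}, $f$ is said to be \emph{cohomologically stable} when the coboundaries form a closed subspace. There are therefore two things to do: find all the invariant forms, and decide stability. For a rotation, Fourier series do both. The only form is $\mu$, and stability amounts to a Diophantine condition in the smooth case, and to the weaker condition~\eqref{Russ} below in the analytic case.

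\bigskip

For a smooth diffeomorphism, the answer is due to Avila and Kocsard~\cite{AK11}: every invariant distribution is a multiple of $\mu$, and $f$ is stable if and only if $\alpha$ is Diophantine. For distributions of order one, uniqueness was later obtained in low regularity by Navas and Triestino~\cite{NT13}, and for multicritical circle maps in~\cite{FGN23}. The proof in~\cite{AK11} rests on an alternative. If $\alpha$ is Diophantine, $f$ is smoothly linearizable by the theorem of Herman and Yoccoz~\cite{Her79,Yoc84}. Otherwise $f$ is almost periodic at infinitely many scales, and at such a scale one solves~\eqref{coho} up to an error which is moved to the longest interval of the dynamical partition.

\bigskip

This alternative is not available for analytic functions. The invariant forms are now hyperfunctions, whose Fourier coefficients may grow at any subexponential rate, so only exponentially good rational approximations could compete with them. But there are rotation numbers which have no such approximations and for which analytic linearization fails nevertheless (Example~\ref{exa}). Nor can an analytic error be supported in an interval. To our knowledge, the invariant hyperfunctions of non-linearizable diffeomorphisms have not been determined before. We determine them in \S~\ref{sec:introan}, by an argument which treats all irrational rotation numbers alike.

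\bigskip

For commuting diffeomorphisms, the simultaneous Diophantine condition was introduced by Moser~\cite{Mos90}, and Fayad and Khanin~\cite{FK09} proved that it forces smooth linearization. Petkovi\'c~\cite[\S~7]{Pet26} observed that it therefore implies stability, and conjectured the converse. The result of~\cite{AK11} does not give this converse, since an approximate solution for one generator need not be one for the others. The related problem of approximating a commuting pair by linearizable ones was solved by Benhenda~\cite{Ben12} for a Baire generic set of rotation numbers. In \S~\ref{sec:introcom} we state the density of coboundaries, with no arithmetic restriction, and the conjecture as a consequence.

\subsection{Results for analytic diffeomorphisms}\label{sec:introan}

For $H>0$ let $S_H=\{z\in\C \mid |\im z|<H\}$ and $|g|_H=\sup_{S_H}|g|$. The word periodic will mean $1$-periodic unless another period is named. The space $C^\omega(\T)$ is the inductive limit, as $h\to0$, of the Banach spaces of bounded periodic holomorphic functions on $S_h$. A \emph{hyperfunction} on $\T$ is a continuous linear form $\nu$ on $C^\omega(\T)$, that is, a linear form such that
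\[ \|\nu\|_h:=\sup\{|\langle\nu,g\rangle| \mid |g|_h\leq1\}<\infty \quad\text{for all } h>0. \]
It is invariant if $\langle\nu,g\circ f\rangle=\langle\nu,g\rangle$ for all $g$.

\begin{Main}\label{thmA}
Let $f$ be a real-analytic diffeomorphism of $\T$ with irrational rotation number. Every $f$-invariant hyperfunction is a multiple of $\mu$. Equivalently, every $\phi\in C^\omega(\T)$ with $\int\phi\,d\mu=0$ lies in the closure, in $C^\omega(\T)$, of the analytic coboundaries.
\end{Main}

The equivalence is the Hahn--Banach theorem. Distributions and Gevrey ultradistributions are hyperfunctions, so the theorem applies to them too. For analytic $f$, it thus contains the uniqueness statement of~\cite{AK11}.

Let $p_n/q_n$ be the convergents of $\alpha$. R\"ussmann's condition reads
\begin{equation}\label{Russ}\tag{R}
\lim_{n\to+\infty}\frac{\ln q_{n+1}}{q_n}=0 .
\end{equation}

\begin{Main}\label{thmB}
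Let $f$ be as in Theorem~\ref{thmA}. The analytic coboundaries are closed in $C^\omega(\T)$ if and only if $f$ is analytically conjugate to a rotation and $\alpha$ satisfies~\eqref{Russ}.
\end{Main}

\begin{example}\label{exa}
Let the partial quotients of $\alpha$ be $a_{n+1}=\lceil e^{q_n/n}\rceil$. Then~\eqref{Russ} holds, while the Bruno series $\sum q_n^{-1}\ln q_{n+1}$ diverges. By~\cite{Yoc02}, some analytic diffeomorphism with rotation number $\alpha$ is not analytically linearizable. It is not stable, whereas the rotation by $\alpha$ is.
\end{example}

Theorem~\ref{thmA} is proved by renormalizing $f$, $\phi$ and $\nu$ together. At each stage $\phi$ is bounded on a strip $S_H$ and $\nu$ is controlled on a smaller strip $S_h$, so that their pairing is exponentially small in $H-h$. The worst-case estimates of Yoccoz's renormalization~\cite{Yoc02} lose a height of order $\ln(1/\alpha)$, which can exceed $H-h$. We avoid this loss by first straightening a vector field close to $f-\Id$, for as long as its complex orbits stay in the strip. The difference $H-h$ then grows geometrically, whatever $\alpha$ is. Letting an invariant domain grow until it touches a prescribed boundary is an idea from P\'erez-Marco's construction of hedgehogs~\cite{PM97}.

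\subsection{Results for commuting diffeomorphisms}\label{sec:introcom}

Let $f_1,\dots,f_d$ be commuting orientation-preserving $C^\infty$ diffeomorphisms of $\T$, which we regard as an action of $\Gamma=\Z^d$, written multiplicatively. We assume that their rotation numbers $\rho_1,\dots,\rho_d$ are not all rational. By Denjoy's theorem, a homeomorphism conjugates all the $f_i$ to rotations, and the action has a unique invariant probability measure $\mu$.

A \emph{cocycle} is a map $c:\Gamma\to C^\infty(\T,\R)$ such that $c(\gamma\gamma')=c(\gamma)\circ\gamma'+c(\gamma')$. It is a coboundary if $c(\gamma)=u\circ\gamma-u$ for some smooth $u$, and it has zero mean if $\int c(\gamma)\,d\mu=0$ for all $\gamma$. Cocycles carry the topology of $C^\infty$ convergence of $c(f_1),\dots,c(f_d)$.

\begin{example}\label{exlog}
The map $\gamma\mapsto\ln D\gamma$ is a cocycle of zero mean. Indeed $\int\ln Df_i\,d\mu=0$ follows from Denjoy's inequality if $\rho_i$ is irrational, and otherwise $f_i$ has finite order. If $\ln Df_i=u-u\circ f_i$ for all $i$, then the smooth measure $e^u dx$ is invariant, and its normalized primitive conjugates the action to rotations.
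\end{example}

\begin{Main}\label{thmC}
For an action as above, every cocycle of zero mean is a limit of coboundaries.
\end{Main}

The rotation numbers are \emph{simultaneously Diophantine} if there are $a,\tau>0$ such that
\begin{equation}\label{SDC}\tag{SDC}
\max_{1\leq i\leq d}\operatorname{dist}(q\rho_i,\Z)\geq a\,q^{-\tau}\quad\text{for all integers } q\geq1 .
\end{equation}

\begin{Main}\label{thmD}
For an action as above, the coboundaries are closed in the space of cocycles if and only if~\eqref{SDC} holds.
\end{Main}

This is the conjecture of~\cite{Pet26}, and for $d=1$ it is the criterion of~\cite{AK11}. The irrationality assumption cannot be dropped, since finite groups of rotations are stable.

Theorem~\ref{thmC} is proved by averaging over an almost periodic orbit. When $d\geq2$ this orbit is a graph with many cycles, and the error cannot be moved to a single long interval. We average along a minimal spanning tree, so that an error lands on a short interval only if it comes from a cycle of short intervals. We then show that such a cycle produces a correspondingly small error.

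The two parts of the article are independent. We do not treat Gevrey diffeomorphisms, nor the analytic version of Theorems~\ref{thmC} and~\ref{thmD} for $d\geq2$.

\section{Estimates on holomorphic functions}

In this section and the next one, $a\lesssim b$ and $a=O(b)$ mean that $|a|\leq Cb$ for a numerical constant $C$, unless stated otherwise. A holomorphic function is called real if it is real on the real axis.

\subsection{Periodic functions}

Let $e_H(z)=\exp(-2\pi(H-|\im z|))$. If $g$ is periodic and holomorphic on $S_H$, its Fourier coefficients satisfy $|\hat g_n|\leq|g|_He^{-2\pi|n|H}$, hence
\begin{equation}\label{decay}
g-\hat g_0=O(|g|_H\,e_H)\quad\text{on } S_{H-1}.
\end{equation}
The same bound holds for $g'$, and for the primitive of $g-\hat g_0$ whose constant Fourier coefficient vanishes.

\subsection{Difference equations}

Let $\cR=\{|\re w|<L,\ |\im w|<Y\}$ with $L,Y\geq5$, and let $\cR_s$ be the rectangle obtained by adding $s$ to $L$ and to $Y$. For a function $g$ on $\cR$ we set
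\[ \cN(g)=\sum_Q\sup_{Q\cap\cR}|g|, \]
where $Q$ runs over the unit squares of the integer grid which meet $\cR$. It will be essential that the constants below do not depend on $L$ or $Y$.

\begin{lemma}\label{diff}
There is a linear operator $\Sigma$, acting on holomorphic functions $g$ on $\cR$ with $\cN(g)<\infty$ and preserving real functions, such that $\Sigma g$ is holomorphic on $\cR$ and
\[ \Sigma g(w+1)-\Sigma g(w)=g(w)\quad(w,w+1\in\cR),\qquad \sup_\cR|\Sigma g|\lesssim\cN(g). \]
\end{lemma}

\begin{proof}
Fix a smooth real function $\chi$ of $\re w$, equal to $0$ for $\re w\leq0$ and to $1$ for $\re w\geq1$, and let
\[ u(w)=\sum_{j\geq1}(\chi g)(w-j)-\sum_{j\geq0}((1-\chi)g)(w+j). \]
Only points of $\cR$ contribute to these sums. The function $u$ solves the difference equation, $u=O(\cN(g))$, and $\bar\partial u(w)=\sum_{j\in\Z}(g\bar\partial\chi)(w+j)$. Since $\bar\partial\cot\pi w$ is the sum of the Dirac masses at the integers,
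\[ \Sigma g(w)=u(w)-\int_\cR\cot\pi(w-s)\,(g\bar\partial\chi)(s)\,dA(s) \]
is holomorphic. The integral is periodic in $w$. It is $O(\cN(g))$, because the integral of $|\cot\pi s|$ over any unit square is bounded. The formulas commute with complex conjugation.
\end{proof}

\subsection{Fatou coordinates}

\begin{lemma}\label{fatou}
There is a numerical constant $\varepsilon_0>0$ with the following property. If $E$ is real and holomorphic on $\cR_4$ and $\int_{\cR_4}|E|\,dA\leq\varepsilon_0$, then there is a real holomorphic function $k$ on $\cR$ such that $|k-\Id|\leq1/10$ and
\[ k(w+1)=k(w)+1+E(k(w))\qquad(w,w+1\in\cR). \]
On $\cR_{-1}$ the map $k$ is injective and $|k'-1|\leq1/10$, and $k(\cR_{-1})\supset\cR_{-2}$. Moreover $\cN(g\circ k)\lesssim\int_{\cR_4}|g|\,dA$ for every $g$ holomorphic on $\cR_4$.
\end{lemma}

\begin{proof}
Let $Q^*$ be the closed $1$-neighborhood of $Q\cap\cR$. The mean value property and Cauchy's estimate give
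\[ \sum_Q\sup_{Q^*}(|g|+|g'|)\lesssim\int_{\cR_4}|g|\,dA . \]
This yields the last assertion for any $k$ with $|k-\Id|\leq1$. With $g=E$, it shows that $v\mapsto\Sigma(E\circ(\Id+v))$ is a contraction of the set of real holomorphic functions on $\cR$ bounded by $1/10$, if $\varepsilon_0$ is small. We take $k=\Id+v$, where $v$ is the fixed point. The other assertions follow from Cauchy's estimate, the convexity of $\cR_{-1}$ and Rouch\'e's theorem.
\end{proof}

\subsection{Averaging along the displacement}

From now on, a \emph{lift} is an increasing analytic diffeomorphism $F$ of $\R$ which commutes with $T:x\mapsto x+1$ and has irrational rotation number. The next lemma solves~\eqref{coho} up to an error which is quadratic in the displacement $F-\Id$, with constants independent of the rotation number. For $g=1$, the form $v_g\,dz/X$ is a refinement of the form introduced by Buff for near-parabolic maps (see~\cite{PZ24}).

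\begin{lemma}\label{aver}
There is a numerical constant $W_0$ with the following property. Let $F=\Id+X$ be a lift with rotation number $\alpha\in(0,1/2)$, holomorphic on $S_H$, with $H>W_0$ and $|X'|_H\leq1$. Then $|X'|\leq1/10$ and $|X|\leq11/20$ on $S_{H-W_0}$. For every bounded periodic holomorphic $g$ on $S_H$, there are periodic holomorphic functions $v_g$, $r_g$ on $S_{H-W_0}$, real if $g$ is real, such that
\[ v_g-g=O(|g|_H\,e_H),\qquad r_g=O(|g|_H\,e_H|X|^2), \]
and
\begin{equation}\label{eqaver}
\int_x^{F(x)}\frac{v_g(s)}{X(s)}\,ds=g(x)-r_g(x),\qquad x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
On $\R$, the function $X$ is positive and takes the value $\alpha$. By~\eqref{decay}, $X'$ and $X-\alpha$ are $O(e_H)$, which gives the first two bounds. Below, each use of Cauchy's estimate and each evaluation at a point $z+tX(z)$ narrows the strip by one unit. These finitely many losses are absorbed in $W_0$.

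For $0\leq t\leq1$ let
\[ \theta_t(z)=\Big(1+\int_0^tX'(z+sX(z))\,ds\Big)^{-1}=1+O(e_H). \]
This holomorphic function equals $X(z)/X(z+tX(z))$ wherever $X(z)\neq0$. So for a function $v$, the integral of $v/X$ from $x$ to $F(x)$ is the value at $x$ of
\[ \mathcal Lv(z)=\int_0^1v(z+tX(z))\,\theta_t(z)\,dt . \]
Put $a=\int_0^1\theta_t\,dt=1+O(e_H)$ and $b=\int_0^1t\theta_t\,dt=1/2+O(e_H)$. Assume $|g|_H=1$, and define
\[ w_0=\frac ga,\qquad w_1=-\frac{b\,w_0'}{a+bX'},\qquad v_g=w_0+Xw_1 . \]
Since $g'=O(e_H)$, the functions $w_0'$, $w_1$, $w_1'$, $v_g-g$ and $v_g''$ are all $O(e_H)$. Taylor's formula gives
\[ \mathcal Lv_g=av_g+bXv_g'+O(e_H|X|^2)=g+bX^2w_1'+O(e_H|X|^2), \]
so $r_g=g-\mathcal Lv_g$ is as required.
\end{proof}

\section{Application to analytic diffeomorphisms}

\subsection{Change of generators}

We use the following standard facts (see~\cite{Mor93}). A hyperfunction $\nu$ on $\R$ is the jump $\eta(x+i0)-\eta(x-i0)$ of a \emph{defining function} $\eta$, holomorphic off $\R$ in a neighborhood of $\R$. It vanishes if and only if $\eta$ extends holomorphically across $\R$. Hyperfunctions can be multiplied by analytic functions and composed with increasing analytic diffeomorphisms, and they have primitives, unique up to a constant. We treat $\nu$ as a density, so that $\kappa^*\nu$ is defined by $(\eta\circ\kappa)\kappa'$.

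The hyperfunctions on $\T$ are the periodic ones, and invariance means $F^*\nu=\nu$. If $\eta$ is a periodic defining function, then
\begin{equation}\label{pairing}
\langle\nu,g\rangle=\int_{iy}^{iy+1}g\eta\,dz-\int_{-iy}^{-iy+1}g\eta\,dz
\end{equation}
as long as $g$ and $\eta$ are holomorphic for $0<|\im z|\leq y$. This number is also the constant $V\circ T-V$, where $V$ is a primitive of $g\nu$. One periodic defining function is the Cauchy transform
\begin{equation}\label{cauchy}
\eta(z)=\frac1{2i}\langle\nu,\cot\pi(\,\cdot-z)\rangle,\qquad z\in\C\setminus\R ,
\end{equation}
which is $O(\|\nu\|_h)$ for $|\im z|\geq h+1$.

A \emph{system} is a triple $(F,\nu,\phi)$ consisting of a lift $F$, an $F$-invariant periodic hyperfunction $\nu$, and a function $\phi\in C^\omega(\T)$ of zero mean for the invariant measure of $F$. Its \emph{value} is $|\langle\nu,\phi\rangle|$. Theorem~\ref{thmA} says that all systems have value zero. The group $G$ generated by $T$ and $F$ is isomorphic to $\Z^2$ and acts freely on $\R$. We let $c:G\to C^\omega(\R)$ be the cocycle with $c(T)=0$ and $c(F)=\phi$.

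\begin{lemma}\label{change}
Let $(A,B)$ be a basis of $G$, let $\kappa$ be an increasing analytic diffeomorphism of $\R$, and let $U\in C^\omega(\R)$. Assume that
\begin{equation}\label{eqchange}
\kappa\circ T=A\circ\kappa,\qquad U\circ T-U=c(A)\circ\kappa .
\end{equation}
Then
\[ F_+=\kappa^{-1}\circ B\circ\kappa,\qquad \nu_+=\kappa^*\nu,\qquad \phi_+=c(B)\circ\kappa-U\circ F_++U \]
form a system with the same value as $(F,\nu,\phi)$.
\end{lemma}

\begin{proof}
Since $G$ is abelian and acts freely, $F_+$ is a lift. The hyperfunction $\nu_+$ is periodic and invariant, and $\phi_+$ is periodic by the cocycle identity.

For $\gamma\in G$ let $V_\gamma$ be a primitive of $c(\gamma)\nu$, and put
\[ \omega(\gamma,\gamma')=(V_{\gamma'}\circ\gamma-V_{\gamma'})-(V_\gamma\circ\gamma'-V_\gamma). \]
This does not depend on the choice of primitives. Its derivative vanishes, by the cocycle identity and the invariance of $\nu$, so it is a constant. Choosing $V_{\gamma'\gamma''}=V_{\gamma'}\circ\gamma''+V_{\gamma''}$, we find $\omega(\gamma,\gamma'\gamma'')=\omega(\gamma,\gamma')+\omega(\gamma,\gamma'')$. Thus $\omega$ is an alternating bilinear form, and
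\[ \omega(A,B)=\pm\,\omega(T,F)=\pm\langle\nu,\phi\rangle . \]
For a coboundary $u\circ\gamma-u$ we may take $V_\gamma=V\circ\gamma-V$, with $V$ a primitive of $u\nu$, and the form vanishes. Hence $\omega$ is unchanged if we subtract from $c$ the coboundary of $U\circ\kappa^{-1}$. The new cocycle vanishes on $A$, and after conjugation by $\kappa$ we obtain $\omega(A,B)=\langle\nu_+,\phi_+\rangle$. Applied to the invariant measure in place of $\nu$, this identity shows that $\phi_+$ has zero mean.
\end{proof}

It is enough to solve~\eqref{eqchange}, with $\kappa'>0$, on an interval of length greater than $1$. The equations then extend $\kappa$ and $U$ to $\R$, and $\kappa$ is onto because $A$ has no fixed point.

\subsection{Renormalization step}

We say that a system has \emph{height} $H$ if $F$ and $\phi$ are holomorphic on $S_H$, with $|F'-1|_H\leq1$ and $|\phi|_H<\infty$.

\begin{proposition}\label{step}
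There is a numerical constant $H_*\geq1$ with the following property. Let $(F,\nu,\phi)$ be a system of height $H$, and let $h>0$ satisfy $H-h\geq H_*$. Then there are a system $(F_+,\nu_+,\phi_+)$ with the same value, of some height $H_+$, and a number $h_+>0$, such that
\[ H_+-h_+\geq\tfrac32(H-h),\qquad |\phi_+|_{H_+}\lesssim|\phi|_H,\qquad \|\nu_+\|_{h_+}\lesssim\|\nu\|_h . \]
\end{proposition}

\begin{proof}
After adding an integer to $F$, and conjugating by $x\mapsto-x$ if needed, we may assume that the rotation number lies in $(0,1/2)$. There are five steps, in which $H_*$ is assumed to be large enough.

\medskip
\textit{1. The cocycle attached to $\nu$}
\medskip

Let $\eta$ be given by~\eqref{cauchy}. On $S_{H-W_0}$ we have $|F'-1|\leq1/10$, so $F$ preserves the sign of the imaginary part. The function $\beta=(\eta\circ F)F'-\eta$ defines $F^*\nu-\nu=0$, hence it is holomorphic on the whole of $S_{H-W_0}$. It is periodic, and it is $O(\|\nu\|_h)$ on the lines $|\im z|=H-W_0-1$, so also between them by the maximum principle. Its integral over a period in the upper half-plane vanishes, by Cauchy's theorem for $\eta$. Put $H'=H-W_0-2$. By~\eqref{decay}, there is a periodic function $\psi$ with
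\begin{equation}\label{psi}
(\eta\circ F)F'-\eta=\psi',\qquad |\psi|_{H'}\lesssim\|\nu\|_h .
\end{equation}
We apply Lemma~\ref{aver} on $S_{H'}$ to the three functions $g=1$, $\phi$, $\psi$.

\medskip
\textit{2. Straightening of the displacement}
\medskip

Let $H''=H'-W$, where the numerical constant $W>W_0+1$ will be fixed in Step 3. For $W$ large we have $|v_1-1|\leq1/20$ on $S_{H''+1}$. There the vector field $Z=X/v_1$ is holomorphic, with $|X|\leq2|Z|$ and $|Z|\leq3/5$, and it is positive on $\R$. Let $\kappa_0:\R\to\R$ be a solution of $\kappa_0'=Z\circ\kappa_0$. It is an increasing diffeomorphism, and
\[ \kappa_0(\xi+P)=\kappa_0(\xi)+1,\qquad P=\int_0^1\frac{dx}{Z(x)}\geq1 . \]
We continue $\kappa_0$ to complex times by the flow of $iZ$. For $0<y\leq H''$, let $\tau(y)$ be the supremum of the numbers $\tau$ for which this defines a holomorphic map $\kappa_0:S_\tau\to S_y$. It is finite by Liouville's theorem. By periodicity and compactness, $|\im\kappa_0|$ takes the value $y$ on the line $\im\xi=\tau(y)$. Set
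\[ \tau=\tau(H''),\qquad \tau_1=\tau(h+2). \]
Since $|Z|\leq3/5$, we have
\begin{equation}\label{gap}
\tau-\tau_1\geq\tfrac53(H''-h-2).
\end{equation}
After a real translation of $\xi$, we may also assume that
\begin{equation}\label{touch}
|\im\kappa_0(\pm i\tau_1)|=h+2 .
\end{equation}

The map $\kappa_0$ is injective on $S_\tau$. Indeed, if $\kappa_0(\xi_0+p)=\kappa_0(\xi_0)$ with $p\neq0$, then uniqueness for the differential equation gives $\kappa_0(\xi+p)=\kappa_0(\xi)$ whenever both points lie in $S_\tau$. For real $p$ this contradicts monotonicity. For non-real $p$ it extends $\kappa_0$ to an entire function with values in a strip, which is impossible.

So $\kappa_0$ embeds $S_\tau/P\Z$ into $S_{H''}/\Z$, with Jacobian $|Z\circ\kappa_0|^2$. Setting $R_g=r_g\circ\kappa_0$, the factor $|X|^2$ in the bound for $r_g$ is absorbed by this Jacobian:
\begin{equation}\label{area}
\int_{S_\tau/P\Z}|R_g|\,dA\lesssim|g|_{H'}\int_{S_{H''}/\Z}e_{H'}\,dA\lesssim e^{-2\pi W}|g|_{H'} .
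\end{equation}
Let $u_g$ be a primitive on $S_\tau$ of $(v_g/v_1)\circ\kappa_0$. Its derivative is $P$-periodic and $O(|g|_{H'})$. With $\tilde F=\kappa_0^{-1}\circ F\circ\kappa_0$, formula~\eqref{eqaver} becomes, on $\R$,
\begin{equation}\label{flat}
u_g\circ\tilde F-u_g=g\circ\kappa_0-R_g .
\end{equation}
For $g=1$ this reads $\tilde F=\Id+1-R_1$.

\medskip
\textit{3. New diffeomorphism}
\medskip

Let $\cR=\{|\re w|<P+10,\ |\im w|<\tau-4\}$. As $P\geq1$, the rectangle $\cR_4$ is covered by $30$ periods. By~\eqref{area}, we can fix $W$ so that Lemma~\ref{fatou} applies to $E=-R_1$. Let $k$ be the resulting map and $\kappa=\kappa_0\circ k$. Then $\kappa(w+1)=F(\kappa(w))$ for $w,w+1\in\cR$, first for real $w$ and then by analytic continuation. Define
\[ U_g=u_g\circ k+\Sigma(R_g\circ k). \]
By~\eqref{flat}, \eqref{area} and Lemmas~\ref{diff} and~\ref{fatou},
\begin{equation}\label{Ug}
U_g(w+1)-U_g(w)=g(\kappa(w)),\qquad \sup_\cR|\Sigma(R_g\circ k)|\lesssim|g|_{H'} .
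\end{equation}
We let $(F_+,\nu_+,\phi_+)$ be given by Lemma~\ref{change} with $(A,B)=(F,T)$ and $U=U_\phi$.

For $|\re w|\leq2$ and $|\im w|<\tau-7$, the point $k(w)+P$ lies in $\cR_{-2}$. Hence $F_+(w)=k^{-1}(k(w)+P)$ is holomorphic there, and $|F_+(w)-w-P|\leq1/5$. By periodicity this bound holds on $S_{\tau-7}$. So $|F_+'-1|_{H_+}\leq1$ with $H_+=\tau-8$.

\medskip
\textit{4. New function}
\medskip

In the same region,
\[ -\phi_+=U_\phi\circ F_+-U_\phi=\big(u_\phi(k+P)-u_\phi(k)\big)+\big(\Sigma(R_\phi\circ k)\circ F_+-\Sigma(R_\phi\circ k)\big). \]
The first bracket is a constant, and the second one is $O(|\phi|_H)$ by~\eqref{Ug}. Since $\phi_+$ has zero mean for a probability measure on $\T$, the constant is $O(|\phi|_H)$ as well. By periodicity, $|\phi_+|_{H_+}\lesssim|\phi|_H$.

\medskip
\textit{5. New hyperfunction}
\medskip

The map $\kappa$ is real and injective on $\cR_{-1}$, so it sends non-real points to non-real points. Hence
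\[ \eta_+=(\eta\circ\kappa)\kappa'-U_\psi' \]
is holomorphic on $\cR_{-1}\setminus\R$. By~\eqref{psi} and~\eqref{Ug} it satisfies $\eta_+(w+1)=\eta_+(w)$, so it extends to a periodic defining function of $\nu_+$ on $S_{H_+}\setminus\R$.

Let $w\in\pm i\tau_1+[0,1]$. Since $|\kappa_0'|\leq3/5$, the point $\kappa(w)$ lies within distance $1$ of $\kappa_0(\pm i\tau_1)$, and~\eqref{touch} gives $|\im\kappa(w)|\geq h+1$. So $\eta(\kappa(w))\kappa'(w)=O(\|\nu\|_h)$. Also $U_\psi'(w)=O(\|\nu\|_h)$, by the bound on $u_\psi'$, \eqref{Ug} and Cauchy's estimate. Formula~\eqref{pairing} now gives $\|\nu_+\|_{h_+}\lesssim\|\nu\|_h$ with $h_+=\tau_1+1$. Finally, by~\eqref{gap},
\[ H_+-h_+\geq\tfrac53(H-h-W-W_0-4)-9\geq\tfrac32(H-h). \qedhere \]
\end{proof}

\subsection{Initial step}

To start the iteration we need a system of large height. For the diffeomorphism alone this is known from~\cite{Yoc02}. We give a proof in order to keep track of $\phi$.

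\begin{lemma}\label{start}
For every system and every $H>0$, there is a system of height $H$ with the same value.
\end{lemma}

\begin{proof}
In this proof constants may depend on $F$ and $H$. Let $F_n=T^{-p_n}F^{q_n}$, $m_n=|F_n-\Id|$ and $M_n=\max m_n$, which tends to $0$. We use two estimates of Yoccoz~\cite{Yoc84}, valid for $C^3$ diffeomorphisms with irrational rotation number:
\[ |D\ln DF^j|\lesssim M_n^{1/2}/m_n\quad(0\leq j\leq q_{n+1}),\qquad |\ln DF_n|\lesssim M_n^{1/2}. \]
Take $n$ even, $\ell=F_n(0)>0$ and $\ell_j=\ell\,DF^j(0)$. The intervals $F^j([0,\ell])$, $0\leq j<q_{n+1}$, have disjoint interiors modulo $1$. By Denjoy's distortion estimate their lengths are comparable to the $\ell_j$, so $\ell_j\lesssim M_n$ and $\sum_{j<q_{n+1}}\ell_j^2\lesssim M_n$.

Let $\cR$ be the square with $L=Y=H+10$, and fix a disc centered at $0$ which contains $\cR_4$. We claim that the maps
\[ G_j(\xi)=\big(F^j(\ell\xi)-F^j(0)\big)/\ell_j,\qquad 0\leq j\leq q_{n+1}, \]
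are holomorphic on this disc for large $n$, with $G_j'=1+O(M_n^{1/2})$. Suppose that $|G_i'-1|\leq1/2$ for all $i<j$. Then the points $F^i(\ell\xi)$, $i<j$, lie within $O(M_n)$ of $\R$. So $G_j$ is holomorphic and locally injective, with Schwarzian derivative
\[ \mathsf SG_j(\xi)=\sum_{i<j}\mathsf SF(F^i(\ell\xi))\,\ell_i^2\,G_i'(\xi)^2=O(M_n). \]
The function $y=(G_j')^{-1/2}$ solves $y''+\frac12(\mathsf SG_j)y=0$, with $y(0)=1$ and $y'(0)=O(M_n^{1/2})$. Hence $y=1+O(M_n^{1/2})$, and the claim follows by induction.

In the coordinate $\xi=x/\ell$, the basis $(A,B)=(F_n,F_{n+1})$ of $G$ therefore satisfies
\[ A(\xi)=\xi+1+o(1),\qquad B(\xi)=\xi+B(0)+o(1) \]
on the disc as $n\to+\infty$. Moreover $|B(0)|\leq2$, because $A^{-1}(0)<B(0)<0$. The Birkhoff sums $c(A)$ and $c(B)$ are holomorphic and bounded on the disc. Fix $n$ large, let $k$ be given by Lemma~\ref{fatou} for $E=A-\Id-1$, and apply Lemma~\ref{change}, in this coordinate, with $\kappa=k$ and $U=\Sigma(c(A)\circ k)$. For $|\re w|\leq2$ and $|\im w|<H+1$, the functions $F_+=k^{-1}\circ B\circ k$ and $\phi_+$ are holomorphic and bounded, and $|F_+-\Id-B(0)|\leq1$. Periodicity and Cauchy's estimate show that the new system has height $H$.
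\end{proof}

\subsection{Iteration: proof of Theorem~\ref{thmA}}

Given a system, Lemma~\ref{start} provides one of height $H_0=H_*+1$ with the same value, and we set $h_0=1$. Applying Proposition~\ref{step} repeatedly, we obtain systems of heights $H_n$, all with this value, whose hyperfunctions $\nu_n$ and functions $\phi_n$ satisfy
\[ H_n-h_n\geq(3/2)^n,\qquad |\phi_n|_{H_n}\|\nu_n\|_{h_n}\leq C^n|\phi_0|_{H_0}\|\nu_0\|_{h_0}. \]
As $\phi_n$ has zero mean for a probability measure on $\T$, estimate~\eqref{decay} shows that its constant Fourier coefficient is $O(|\phi_n|_{H_n}e^{-2\pi H_n})$. A second use of~\eqref{decay} gives $|\phi_n|_{h_n}\lesssim|\phi_n|_{H_n}e^{-2\pi(H_n-h_n)}$. The common value thus satisfies
\[ |\langle\nu_n,\phi_n\rangle|\lesssim C^n\exp\big(-2\pi(3/2)^n\big)\,|\phi_0|_{H_0}\|\nu_0\|_{h_0} \]
for all $n$, so it is zero. Every invariant hyperfunction therefore vanishes on the kernel of $\mu$, and is a multiple of $\mu$. \qed

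\subsection{Proof of Theorem~\ref{thmB}}

By Theorem~\ref{thmA}, the coboundaries are closed if and only if every analytic function of zero mean is a coboundary. In that case $\ln Df$ is a coboundary, and $f$ is analytically linearizable as in Example~\ref{exlog}. The property is invariant under analytic conjugacy, so it remains to consider the rotation by $\alpha$.

If~\eqref{Russ} holds, the numbers $|e^{2\pi im\alpha}-1|^{-1}$ grow subexponentially in $|m|$, and Fourier series solve~\eqref{coho}. If it fails, then $|e^{2\pi iq_n\alpha}-1|\leq e^{-aq_n}$ along a subsequence, for some $a>0$. The sum of the functions $(e^{2\pi iq_n\alpha}-1)e^{2\pi iq_nx}$ along this subsequence is analytic and has zero mean. It is not a coboundary, since a solution would have infinitely many Fourier coefficients equal to $1$. \qed

\section{Periodic averaging for commuting diffeomorphisms}

We return to the setting of \S~\ref{sec:introcom}, and fix a cocycle $c$ of zero mean and an integer $r\geq1$. Until \S~\ref{sec:end} we assume that~\eqref{SDC} fails. Implicit constants may now depend on the action, on $c$, on $r$ and on the fixed parameters $B$ and $m$ below, but not on $q$. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

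\subsection{Rational approximations and sparse words}

Let $N\geq5$ be an integer, to be chosen in Proposition~\ref{loop}. There are arbitrarily large $q$ and integers $p_1,\dots,p_d$ such that
\[ |\rho_i-p_i/q|\leq q^{-N},\qquad \gcd(p_1,\dots,p_d,q)=1 . \]
Indeed, common factors can be cancelled, and the denominators remain unbounded because some $\rho_i$ is irrational. Let $\pi:\Gamma\to\Z/q\Z$ be the surjective homomorphism with $\pi(f_i)=p_i$, and write $|\pi(\gamma)|$ for the distance from $\pi(\gamma)$ to $0$.

We lift $\mu$ to $\R$, and use the coordinate $t(x)=q\int_0^xd\mu$. An interval $J$ has a length $|J|$, and a \emph{width}, which is the length of $t(J)$. We set
\[ I(x,R)=\{y \mid |t(y)-t(x)|\leq R\}. \]
Every element of $\Gamma$ acts on $t\in\R/q\Z$ by a translation. If it is a product of at most $4q$ letters $f_i^{\pm1}$, as all the elements below will be, this translation differs from its image under $\pi$ by at most
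\[ \theta=4q^{2-N}. \]
When $\pi(\gamma)$ is given as an integer, $\gamma$ also denotes the lift which translates $t$ by that integer up to $\theta$.

The \emph{partial products} of a word $a_n\cdots a_1$ are the elements $\gamma_j=a_j\cdots a_1$, $0\leq j<n$. We denote by the same letter a word and the element $\gamma_n$ that it represents. For an integer $1\leq\delta\leq q$, a word is called \emph{$\delta$-sparse} if any $\delta$ consecutive residues contain $\pi(\gamma_j)$ for at most two values of $j<n$.

\begin{lemma}\label{dist}
Let $\gamma$ be $\delta$-sparse, and let $J$ be an interval of width at most $B\delta$. For $m\geq1$ we have, on $J$,
\[ |D^m\gamma|\lesssim|\gamma J|\,|J|^{-m},\qquad |D^m\ln D\gamma|+|D^mc(\gamma)|\lesssim|J|^{-m}. \]
\end{lemma}

\begin{proof}
The intervals $\gamma_jJ$ cover each point of $\T$ a bounded number of times, so $\sum_j|\gamma_jJ|\lesssim1$. We use the identity
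\begin{equation}\label{sum}
c(\gamma_j)=\sum_{i<j}c(a_{i+1})\circ\gamma_i ,
\end{equation}
which also holds for the cocycle $\ln D$. It shows that $\ln D\gamma_j$ has bounded oscillation on $J$, which gives the first estimate for $m=1$ and all the $\gamma_j$. If the first estimate holds up to order $m$ for all the $\gamma_j$, then by Fa\`a di Bruno's formula the $m$th derivative of the $i$th term of~\eqref{sum} is $O(|\gamma_iJ||J|^{-m})$. This gives the second estimate at order $m$, and hence the first one at order $m+1$.
\end{proof}

We next define a substitute for the continued fraction algorithm. Let $\delta_0=q$ and $g_0=T$. If $\delta_s\geq2$, let $g_{s+1}$ be a shortest word with $0<|\pi(g_{s+1})|\leq\delta_s/2$. Taking its inverse if needed, we write $\pi(g_{s+1})=\delta_{s+1}\in[1,\delta_s/2]$. The process stops at an index $\bar s$ with $\delta_{\bar s}=1$.

A proper nonempty subword $w$ of $g_{s+1}$ cannot have $\pi(w)=0$, since it could be deleted. By minimality, it has $|\pi(w)|>\delta_s/2$. Hence $g_{s+1}$ is $\delta_s$-sparse, and a fortiori $\delta_{s+1}$-sparse. The next lemma is a Denjoy--Koksma inequality at these scales.

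\begin{lemma}\label{DK}
Let $\delta=\delta_s$ with $1\leq s\leq\bar s$, and let $g$ be a $\delta$-sparse word with $|\pi(g)|\leq10\delta$. Then $|c(g)|+|\ln Dg|\lesssim1$.
\end{lemma}

\begin{proof}
Given a window of $\delta$ consecutive residues, let $\gamma$ be a shortest word such that $\pi(\gamma)$ lies in the window. We claim that $\gamma$ is $\delta$-sparse. Its partial products have distinct images under $\pi$. If three of them were among $\delta$ consecutive residues, they would bound two adjacent subwords $w$ with $0<|\pi(w)|<\delta$, each at least as long as $g_s$. Deleting both changes $\pi(\gamma)$ by less than $\delta$. Appending $g_s^{\pm1}$ if necessary, we return to the window with a shorter word, a contradiction.

Consequently, for any $x,y\in\T$ there is a $\delta$-sparse $\gamma$ with $\gamma x\in I(y,2\delta)$. By Lemma~\ref{dist}, both $c(g)(y)-c(g)(\gamma x)$ and
\[ c(g)(\gamma x)-c(g)(x)=c(\gamma)(gx)-c(\gamma)(x) \]
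are bounded. So $c(g)$ has bounded oscillation and zero mean. The same applies to $\ln Dg$.
\end{proof}

\subsection{Polynomial growth of lengths}

Let $m_s=g_s-\Id>0$. By Lemma~\ref{DK} we have $Dg_s\asymp1$, so fundamental intervals $[y,g_sy]$ which meet have comparable lengths. Hence
\begin{equation}\label{comp}
|J|\asymp m_s(y)\quad\text{if $y\in J$ and the width of $J$ lies between $2\delta_s$ and $B\delta_s$.}
\end{equation}
The function $\ell=m_{\bar s}$ is thus the local length of an interval of width $2$, up to a bounded factor. Since $\mu$ has full support, $\max\ell\to0$ as $q\to+\infty$. The following estimate is related to the quadratic growth bound of Polterovich and Sodin~\cite{PS04}.

\begin{lemma}\label{growth}
There is a constant $C_0$, independent of $q$ and $N$, such that $|I(x,R)|\lesssim R^{C_0}\ell(x)$ for $1\leq R\leq q$. In particular $\ell\gtrsim q^{-C_0}$.
\end{lemma}

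\begin{proof}
Fix $s<\bar s$, and write $g=g_{s+1}$, $X=m_{s+1}$, $J=I(x,5\delta_s)$ and $J'=I(x,3\delta_s)$. Since $g$ is $\delta_s$-sparse and $Dg\asymp1$, Lemma~\ref{dist} gives $|X''|\lesssim1/|J|$ on $J$. On $J'$ we have $X\leq|J|$, and by~\eqref{comp} the distance from $J'$ to $\partial J$ is comparable to $|J|$.

For $y\in J'$, expand the inequality $X(y\pm\epsilon)>0$ by Taylor's formula, with $\epsilon$ a small fixed multiple of $(X(y)|J|)^{1/2}$. This gives Glaeser's inequality $|X'|\lesssim(X/|J|)^{1/2}$ on $J'$. So the function $w=(|J|/X)^{1/2}$ satisfies $w\geq1$ and $|w'|\lesssim1/X$ there, and it varies by $O(1)$ on each fundamental interval of $g$ contained in $J'$. As long as the orbit of $x$ stays in $J'$, we get $w(x)\lesssim(1+|j|)\,w(g^jx)$, that is, $X(g^jx)\lesssim(1+|j|)^2X(x)$. Summing over $j$,
\[ |I(x,R)|\lesssim(R/\delta_{s+1})^3\,m_{s+1}(x),\qquad \delta_{s+1}\leq R\leq2\delta_s . \]
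Take $R=2\delta_s$. Since $\delta_s/\delta_{s+1}\geq2$, we find $m_s\leq(\delta_s/\delta_{s+1})^{C_0}m_{s+1}$ for some $C_0\geq3$, and therefore $m_{s+1}\leq\delta_{s+1}^{C_0}\ell$. It remains to insert this in the last display, with $s$ such that $\delta_{s+1}\leq R\leq\delta_s$.
\end{proof}

\subsection{Cycles of short intervals}

The next proposition is the main estimate. Its bound involves only the lengths met along the cycle, which may be far smaller than any fixed power of $\max\ell$.

\begin{proposition}\label{loop}
The following holds if $N$, and then $q$, are large enough. Let $\lambda$ be a word with $\pi(\lambda)=0$ whose partial products $\gamma_j$ have distinct images under $\pi$, and let $x$ be such that $\ell(\gamma_jx)\leq B\ell(x)$ for all $j$. Then, on $I(x,10)$,
\[ |D^m(\lambda-\Id)|+|D^mc(\lambda)|\lesssim\ell(x)^{r+2-m},\qquad 0\leq m\leq r . \]
\end{proposition}

\begin{proof}
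Write $\ell=\ell(x)$, $\Delta=\lambda-\Id$ and $K=2r+6$. We choose $N\geq C_0K+5$, so that $q^2\theta\lesssim\ell^K$.

\medskip
\textit{1. Approximate zeros}
\medskip

We show that for every $v\in\Z$, each of the functions $\Delta$ and $c(\lambda)$ is $O(\ell^K)$ at some point of the interval $v\leq t\leq v+1$.

The $\lambda$-orbit of the point $t=v+1/2$ is monotone, and stays in this interval for $\lfloor1/(2\theta)\rfloor$ steps. One of these steps has length $O(\theta)$, which settles the case of $\Delta$.

Now let $\mathcal A(s)=\int_s^{s+1}c(\lambda)\,dt$. By the cocycle identity,
\[ \mathcal A(s+q\rho_i)-\mathcal A(s)=\int_s^{s+1}\big(c(f_i)\circ\lambda-c(f_i)\big)\,dt=O(\theta), \]
because $\lambda$ translates $t$ by at most $\theta$. Since $|c(\lambda)|\lesssim q$, it follows that $\mathcal A(v+p_i)-\mathcal A(v)=O(q\theta)$. The $p_i$ generate $\Z/q\Z$, and the $q$ numbers $\mathcal A(v)$ have zero sum. Hence $\mathcal A(v)=O(q^2\theta)$, and the mean value theorem gives the required point.

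\medskip
\textit{2. Derivatives on a larger interval}
\medskip

Let $R=\ell^{-1/(2C_0+2)}$ and $J=I(x,R)$. For large $q$, the number $R$ is large and $2R\leq q$. We have $\sum_j|\gamma_jJ|\lesssim R$, and Lemma~\ref{growth} gives $|\gamma_jJ|\lesssim R^{C_0}\ell$. Therefore
\begin{equation}\label{squares}
\sum_j|\gamma_jJ|^2\lesssim\ell^{1/2}.
\end{equation}
Let $e(y)$ be the distance from $y\in J$ to $\partial J$, and let $n_j=D\ln D\gamma_j$. We prove a real Koebe estimate, using
\begin{equation}\label{schw}
n_j'-\tfrac12n_j^2=\mathsf S\gamma_j=\sum_{i<j}(\mathsf Sa_{i+1}\circ\gamma_i)(D\gamma_i)^2 .
\end{equation}
Suppose that $|\mathsf S\gamma_i|\leq e^{-2}$ on $J$ for all $i<j$. Then $|n_i|\leq10/e$. Otherwise, starting from a point $y$ where this fails and moving in the direction of the sign of $n_i(y)$, we would have $n_i'\geq n_i^2/4$, and $n_i$ would blow up within distance $e(y)/2$. So $\gamma_i$ has bounded distortion within distance $e(y)/2$ of $y$, and $D\gamma_i\lesssim|\gamma_iJ|/e$. By~\eqref{squares} and~\eqref{schw}, $|\mathsf S\gamma_j|\leq e^{-2}$ if $q$ is large. These bounds therefore hold for all $j$.

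Differentiating~\eqref{schw} and $D^2\gamma_j=n_jD\gamma_j$, we obtain by induction on $m$ that $|D^{m-1}n_j|\lesssim e^{-m}$ and $|D^m\gamma_j|\lesssim|\gamma_jJ|e^{-m}$, for the partial products and for $\lambda$. Together with~\eqref{sum}, this gives
\begin{equation}\label{koebe}
|D^m\Delta|+|D^mc(\lambda)|\lesssim R\,e^{-m}\quad\text{on } J,\qquad m\geq2 .
\end{equation}

\medskip
\textit{3. Interpolation on a well-placed interval}
\medskip

Fix an integer $m\geq2+2K(2C_0+2)$, so that $R^{1-m/2}\leq\ell^K$. By~\eqref{comp} and Lemma~\ref{growth}, we have $e\gtrsim R^{-C_0}|J|$ on $I(x,R/2)$. The integral of $1/e$ over this interval is thus $O(\ln R)$. The interval contains a number comparable to $R$ of disjoint subintervals of width $4m$. On one of them, say $J_1$, the integral of $1/e$ is $O(R^{-1}\ln R)$, and hence
\[ |J_1|\lesssim R^{-1/2}\min_{J_1}e . \]
By Step 1, each of $\Delta$ and $c(\lambda)$ is $O(\ell^K)$ at $m$ points of $J_1$ separated by widths at least $2$. By~\eqref{comp}, their mutual distances are comparable to $|J_1|$. Lagrange interpolation at these points and~\eqref{koebe} give
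\[ |\Delta|+|c(\lambda)|\lesssim\ell^K+R^{1-m/2}\lesssim\ell^K\quad\text{on } J_1 . \]

\medskip
\textit{4. Return to the initial interval}
\medskip

Choose a $1$-sparse word $\gamma$ which maps $I(x,11)$ into $J_1$. By Lemmas~\ref{dist} and~\ref{growth}, $D\gamma\gtrsim R^{-C_0}\geq\ell$ on $I(x,11)$. Since $\gamma$ commutes with $\lambda$, we get $|\Delta|\lesssim\ell^{K-1}$ on $I(x,10)$. Then the identity
\[ c(\lambda)=c(\lambda)\circ\gamma-\big(c(\gamma)\circ\lambda-c(\gamma)\big) \]
and the bound $|Dc(\gamma)|\lesssim1/\ell$ give $|c(\lambda)|\lesssim\ell^{K-2}$ on $I(x,10)$. This interval has length comparable to $\ell$, and by Lemma~\ref{dist} the derivatives of order $2r$ of $\Delta$ and $c(\lambda)$ are $O(\ell^{-2r})$ on it. By the Landau--Kolmogorov inequality, the derivatives of order $j\leq r$ are $O(\ell^{(K-2)/2-j})$, and $(K-2)/2=r+2$.
\end{proof}

\subsection{Averaging along a spanning tree}

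\begin{proposition}\label{tree}
If $N$, and then $q$, are large enough, there is $u\in C^\infty(\T,\R)$ such that
\[ \|u\circ f_i-u-c(f_i)\|_{C^r}\lesssim\max\ell,\qquad 1\leq i\leq d . \]
\end{proposition}

\begin{proof}
For $v\in\Z/q\Z$, let $x_v\in\T$ be the point with $t=v$, and $\ell_v=\ell(x_v)$. Consider the connected multigraph on $\Z/q\Z$ with an edge $(v,i)$ from $v$ to $v+p_i$ for each $v$ and $i$, and give this edge the weight $\ell_v$. The maps $f_i$ are bi-Lipschitz and commute with $g_{\bar s}$, so $\ell_{v+p_i}\asymp\ell_v$.

Choose a spanning tree of minimal total weight. Paths in the graph define words, and paths in the tree define $1$-sparse words. Let $b_v\in\Gamma$ be given by the path in the tree from $v$ to $0$, and let
\[ \lambda_{v,i}=b_v^{-1}\,b_{v+p_i}\,f_i . \]
If the edge $(v,i)$ belongs to the tree, then $\lambda_{v,i}$ is the identity. Otherwise it is represented by the simple cycle, based at $v$, which this edge closes. By minimality of the tree, no edge of this cycle has weight greater than $\ell_v$. So Proposition~\ref{loop} applies to $\lambda_{v,i}$ with $x=x_v$.

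By~\eqref{comp}, there is a smooth function $\chi\geq0$ on $\T$, supported in $I(x_0,3)$ and equal to $1$ on $I(x_0,1)$, with $|D^m\chi|\lesssim\ell_0^{-m}$. Define
\[ u=-\frac{\sum_v(\chi\circ b_v)\,c(b_v)}{\sum_v\chi\circ b_v}. \]
The denominator is at least $1$. Fix $i$ and write $\lambda_v=\lambda_{v,i}$. Since $b_{v+p_i}f_i=b_v\lambda_v$, the cocycle identity gives
\begin{equation}\label{error}
u\circ f_i-u-c(f_i)=\frac{\sum_v(\chi\circ b_v)\,c(b_v)}{\sum_v\chi\circ b_v}-\frac{\sum_v(\chi\circ b_v\circ\lambda_v)\,\big(c(b_v)\circ\lambda_v+c(\lambda_v)\big)}{\sum_v\chi\circ b_v\circ\lambda_v}.
\end{equation}

Near a given point $x$, only the indices $v$ with $|t(x)-v|\leq4$ contribute, and for these $\ell_v\asymp\ell(x)$. If $v$ and $v'$ are two of them, the path in the tree from $v$ to $v'$ gives a $1$-sparse word $g$ with $|\pi(g)|\leq8$ and $b_v=g\,b_{v'}$. By Lemma~\ref{DK},
\[ c(b_v)-c(b_{v'})=c(g)\circ b_{v'}=O(1). \]
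The right-hand side of~\eqref{error} does not change if the same constant is subtracted from all the $c(b_v)$, so we may assume that these are bounded at $x$. By Lemma~\ref{dist}, the derivatives of order $m\geq0$ of $\chi\circ b_v$ and $c(b_v)$ are then $O(\ell(x)^{-m})$ on $I(x,2)$.

We now measure functions near $x$ by the quantity $\max_{m\leq r}\ell(x)^m|D^m\,\cdot\,|$, which is submultiplicative up to a constant. By Proposition~\ref{loop}, the two numerators in~\eqref{error} differ by $O(\ell(x)^{r+1})$ in this sense, and so do the two denominators. All four are bounded, and both denominators are at least $1$. Hence the derivative of order $m\leq r$ of~\eqref{error} at $x$ is $O(\ell(x)^{r+1-m})$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmC} and~\ref{thmD}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If~\eqref{SDC} fails, we apply Proposition~\ref{tree} for each $r$ and let $q\to+\infty$.

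If~\eqref{SDC} holds, it still holds after the rational $\rho_i$ are discarded. The theorem of Fayad and Khanin~\cite{FK09} states that commuting $C^\infty$ diffeomorphisms whose rotation numbers satisfy~\eqref{SDC} are simultaneously $C^\infty$-conjugate to rotations; for a single diffeomorphism this is~\cite{Yoc84}. The discarded generators commute with an irrational rotation in the new coordinate, so they are rotations too. For each $n\neq0$, choose $i$ maximizing $|e^{2\pi\mathrm in\rho_i}-1|$, and set
\[ \hat u_n=\widehat{c(f_i)}_n\big/\big(e^{2\pi\mathrm in\rho_i}-1\big). \]
By the cocycle identity and~\eqref{SDC}, this defines a smooth function $u$ whose coboundary is $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
If~\eqref{SDC} holds, we have just seen that the coboundaries are the cocycles of zero mean, which form a closed subspace.

Conversely, assume that the coboundaries are closed. By Theorem~\ref{thmC}, every cocycle of zero mean is a coboundary. By Example~\ref{exlog}, we may then assume, after a smooth conjugacy, that the $f_i$ are rotations. If~\eqref{SDC} failed, there would be an increasing sequence of integers $n_j$ with $\max_i\operatorname{dist}(n_j\rho_i,\Z)\leq n_j^{-j}$. The series
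\[ c(\gamma)(x)=\sum_{j\geq1}\big(\cos(2\pi n_j\gamma(x))-\cos(2\pi n_jx)\big) \]
would define a smooth cocycle of zero mean. Since some $\rho_i$ is irrational, a function with this coboundary would have $\hat u_{n_j}=1/2$ for all $j$, which is impossible.
\end{proof}

\end{document}
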